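\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ol{\overline}
\def\sm{\setminus}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restateBoyle}{Theorem~\ref{thm:Boyle}}
\newtheorem*{restateCD}{Theorem~\ref{thm:CD}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Turned 1-twist-spun tori are smoothly unknotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz and Powell proved that Boyle's turned 1-twist-spun torus of any knot is topologically unknotted in $S^4$, using the classification of locally flat surfaces with group $\Z$. We give an elementary proof, which shows that these tori are in fact smoothly unknotted. It combines the unknotting of arcs in dimension four with an induction on bands. The same method smoothly unknots the union of the Seifert surface and the ribbon disc constructed by Cochran and Davis.
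\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the unknotting problem for tori in $S^4$. We call a torus in $S^4$ \emph{smoothly unknotted} if it bounds a smoothly embedded solid torus. Up to isotopy, such a solid torus is determined by its core and its unit normal vector along the core. Circles unknot in $S^4$ and $S^2$ is simply connected, so a smoothly unknotted torus is smoothly isotopic to the standard torus in $S^3$. In particular, it is \emph{topologically unknotted}, that is, topologically isotopic to the standard torus.

Juh\'asz and Powell~\cite{JP} proved topological unknottedness for several families of tori. In Sections~\ref{intro:turned} and~\ref{intro:CD}, we state smooth versions of their Theorems~1.1 and~1.2. We do not treat their separate results on general knot surgeries and on tori with four critical points.

\subsection{Boyle's turned tori}\label{intro:turned}

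By varying Zeeman's twist-spinning construction~\cite{Zeeman}, Boyle~\cite{Boyle} obtained from each knot $K\subseteq S^3$ a torus $T_{K,1,1}\subseteq S^4$, its \emph{turned 1-twist-spun torus}. The complement has infinite cyclic fundamental group, and Boyle asked whether the torus is standard. The topological answer is \cite[Theorem~1.1]{JP}. The smooth question is left open there, and is posed again by Hughes, Kim, and Miller~\cite[Section~1]{HKM}, who show that the double branched cover is diffeomorphic to $S^2\times S^2$.

\begin{thm}\label{thm:Boyle}
Let $K$ be any knot in $S^3$. Then $T_{K,1,1}$ is smoothly unknotted, and hence topologically unknotted.
\end{thm}

We know of three earlier routes to the topological statement. Juh\'asz and Powell compute the equivariant intersection form of the exterior and apply the classification of Conway and Powell~\cite[Theorem~1.4]{CP}, which rests on Freedman's disc embedding theorem. They also remark that one can instead use the result on rim surgery in \cite[Theorem~1.7]{CP}. Finally, the statement is a special case of a recent theorem of Conway, quoted in~\cite{Jab}, that all orientable surfaces of genus one or two in $S^4$ with group $\Z$ are topologically unknotted. The proof below needs no classification of surfaces, no topological 4-manifold theory, and no intersection forms. It does not even need the group of $T_{K,1,1}$.

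The idea is as follows. Suppose that $K$ is obtained from a link by surgery along a band. The circle around the band bounds a framed disc in the complement of $T_{K,1,1}$. Because of this disc, the band behaves like a framed \emph{arc} in a 4-manifold: it can pass through itself, or lose two full twists, without changing the torus. A short induction shows that these two moves unknot every knot.

Several ingredients have precedents. The closest is Akbulut's theorem~\cite[Section~1]{Akbulut}, proved by handle calculus, that knot surgery is trivial when the meridian of the knot bounds a 0-framed disc outside the surgered region. Our Lemma~\ref{lem:replace} extends this from arcs in a ball to arcs in any 3-manifold. Removing two full twists is the belt trick, a version of which is used in~\cite{HKM}. Baykur--Sunukjian~\cite{BS} and Kim~\cite{Kim} undo twist rim surgery one crossing at a time, at the cost of a stabilisation. The two oppositely framed discs in the proof of Proposition~\ref{prop:move} are familiar from the decomposition of $S^4$ into two fishtail neighbourhoods; see~\cite{Matsumoto,Akbulut}. That band surgeries through knots suffice to reach the unknot is well known~\cite{HNT}. The new steps, to our knowledge, are Propositions~\ref{prop:move} and~\ref{prop:unknot}.

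\subsection{The Cochran--Davis torus}\label{intro:CD}

Cochran and Davis~\cite{CD} found a ribbon knot with a genus one Seifert surface that carries no slice derivative. The union of this surface with their ribbon disc is topologically unknotted by \cite[Theorem~1.2]{JP}, where the smooth case is again left open. We observe that Akbulut's case of Lemma~\ref{lem:replace} settles it.

\begin{thm}\label{thm:CD}
The union of the Cochran--Davis Seifert surface and ribbon disc is a smoothly unknotted torus in $S^4$.
\end{thm}

\subsection*{Notation}
From now on everything is smooth, and corners are rounded without comment. We write $I:=[0,1]$ and regard $S^1\subseteq D^2$ as subsets of $\C$. An open tubular neighbourhood of $L$ is denoted by $N(L)$, and $E_L:=S^3\sm N(L)$ is the exterior of a link $L$. On a product with $S^1$, the vector field tangent to the circle factor is $\partial_\theta$.

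\subsection*{Organisation}
Section~\ref{sec:tubes} contains the lemma behind both theorems. Section~\ref{sec:tori} describes Boyle's tori by surgery on a circle. We prove Theorem~\ref{thm:Boyle} in Section~\ref{sec:proof}. Section~\ref{sec:CD}, which is not needed for that theorem, proves Theorem~\ref{thm:CD}.

\section{A framed disc lets a tube cross itself}\label{sec:tubes}

Let $E$ be a compact 3-manifold. A \emph{tube} in $E$ is an embedding $\beta\colon I\times D^2\to E$ parametrising a tubular neighbourhood of a properly embedded arc. We consider two moves on tubes, each supported in a ball in $\Int(E)$.
\begin{itemize}
\item[(X)] The ball meets the tube in two straight segments, one crossing over the other. Push the middle of the upper segment down through the lower one, without twisting it.
\item[(T)] Insert two full twists. That is, replace $\beta(s,x)$ by $\beta(s,e^{\pm4\pi i\chi(s)}x)$, where $\chi$ increases from $0$ to $1$ on a short interval in $\Int(I)$ and is locally constant elsewhere.
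\end{itemize}
Two tubes are \emph{related} if they differ by finitely many of these moves and ambient isotopies fixed near $\partial E$.

Let $C_-\subseteq S^1$ be a short closed arc centred at $-1$, and let $C_+:=\ol{S^1\sm C_-}$. A tube $\beta$ thickens to an embedding
\[
\widehat\beta:=\beta\times\Id\colon I\times D^2\times C_-\to E\times S^1 .
\]

\begin{lem}\label{lem:arcs}
If $\beta$ and $\beta'$ are related, then there is a diffeomorphism $\Psi$ of $E\times S^1$, equal to the identity near the boundary, with $\Psi\circ\widehat\beta=\widehat\beta'$.
\end{lem}

\begin{proof}
For an ambient isotopy of $E$, take its product with $S^1$. For each of the two moves, we give an isotopy from $\widehat\beta$ to $\widehat\beta'$ that is stationary for $s$ near $\partial I$. Isotopy extension then provides $\Psi$.

Move (X) is a regular homotopy $\beta_t$ whose only double points are between $I_1\times D^2$ and $I_2\times D^2$, for disjoint closed intervals $I_1,I_2\subseteq\Int(I)$. Choose $\psi\colon I\to I$ equal to $1$ on $I_1$, and to $0$ on $I_2$ and near $\partial I$. The map
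\[
(s,x,z)\mapsto\bigl(\beta_t(s,x),\,e^{\pi iu\psi(s)}z\bigr)
\]
is an embedding when $t\in\{0,1\}$. It is also an embedding when $u=1$, because $C_-$ and $-C_-$ are disjoint. Now move $(t,u)$ from $(0,0)$ to $(1,0)$ along the other three sides of the unit square.

For (T), identify $D^2\times C_-$ with a round cylinder $Y$ centred at $0\in\R^3$. Then $\widehat\beta'(s,v)=\widehat\beta(s,R_1(s)v)$, where $R_1$ is a loop in $\SO(3)$ making two full turns over an interval $I_1\subseteq\Int(I)$. As $\pi_1(\SO(3))\cong\Z/2$, there is a homotopy $R_t$, supported in $I_1$, from the constant loop to $R_1$. Choose $r\colon I\to(0,1]$ equal to $1$ near $\partial I$, and so small on $I_1$ that every rotation of $r(s)Y$ lies in $Y$. The embeddings $(s,v)\mapsto\widehat\beta(s,r(s)R_t(s)v)$ form an isotopy. Deforming $r$ to $1$ joins its ends to $\widehat\beta$ and $\widehat\beta'$.
\end{proof}

For related tubes $\beta$ and $\beta'$, put
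\[
M:=\ol{E\sm\im\beta},\qquad M':=\ol{E\sm\im\beta'},\qquad c:=\beta(\{1/2\}\times\partial D^2)\subseteq\partial M .
\]
Let $g\colon\partial M\to\partial M'$ equal $\beta'\circ\beta^{-1}$ on $\beta(I\times\partial D^2)$ and the identity elsewhere.

\begin{lem}\label{lem:replace}
Let $Z$ be a compact 4-manifold with $\partial Z=\partial M\times S^1$, and let $\Sigma\subseteq\Int(Z)$ be a closed surface. Suppose that $c\times\{1\}$ bounds a properly embedded disc $\delta\subseteq Z\sm\Sigma$ that is \emph{framed}, in the sense that $\partial_\theta|_{\partial\delta}$ extends to a nowhere zero normal field on $\delta$. Then there is a diffeomorphism of pairs
\[
\bigl((M\times S^1)\cup Z,\ \Sigma\bigr)\cong\bigl((M'\times S^1)\cup_{g\times\Id}Z,\ \Sigma\bigr).
\]
\end{lem}

\begin{proof}
Since $\delta$ is framed, it has a tubular neighbourhood $e\colon I\times D^2\times C_+\to Z\sm\Sigma$ such that $e^{-1}(\partial Z)=I\times\partial D^2\times C_+$ and $e=\beta\times\Id$ on this set. Let $Z_0:=\ol{Z\sm\im e}$, which contains $\Sigma$. The identity on $M\times S^1$ and the map $e\circ(\beta\times\Id)^{-1}$ together identify
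\[
P:=(M\times S^1)\cup(\im\beta\times C_+)=\ol{(E\times S^1)\sm\im\widehat\beta}
\]
with $(M\times S^1)\cup\im e$. So the first manifold in the statement is $P\cup Z_0$. Using the same $e$, the second is $P'\cup Z_0$, where $P'$ is defined from $\beta'$.

The two glueings differ by the map $\partial P\to\partial P'$ that is the identity on $\partial P\cap(\partial E\times S^1)$ and equals $\widehat\beta'\circ\widehat\beta^{-1}$ on $\partial P\cap\im\widehat\beta$. By Lemma~\ref{lem:arcs}, this map extends to the diffeomorphism $\Psi|_P\colon P\to P'$. Extend it by the identity on $Z_0$.
\end{proof}

\section{Turned twist-spun tori as surgeries}\label{sec:tori}

We first recall the definition from \cite{Boyle}; see also \cite[Section~3]{JP}. Write
\[
S^3=B\cup(S^2\times I)\cup B_0,
\]
where $B$ and $B_0$ are balls, $K$ meets $S^2\times I$ in the product of the two poles with $I$, and $K$ meets $B_0$ in its polar axis. Thus all the knotting is in $B$. For $t\in I$, let $\rho_t$ be the diffeomorphism of $S^3$ that fixes $B$, rotates $B_0$ about its axis through $2\pi t$, and rotates the intermediate spheres through intermediate angles. Each $\rho_t$ fixes $K$ pointwise, and the twist $\rho_1$ is the identity on $B\cup B_0$.

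Choose a point $\infty\in\Int(B_0)\sm K$, and let $D^3\subseteq S^3$ be the complement of a small open ball around it. The mapping torus of $\rho_1$ on $(D^3,K)$ has boundary $S^2\times S^1$. Glue $S^2\times D^2$ to it by the $i$th power of the Gluck map, which rotates $S^2\times\{z\}$ through the angle $\arg z$. The resulting pair is $(S^4,T_{K,i,1})$, and the turned torus is the case $i=1$.

\begin{defn}
Let $\mu\colon S^1\to\Int(E_K)$ be an oriented meridian of $K$, with graph
\[
\gamma_\mu:=\{(\mu(z),z):z\in S^1\}\subseteq S^3\times S^1 .
\]
A \emph{$K$-pair} is a pair $(X,\Sigma)$ obtained from $(S^3\times S^1,K\times S^1)$ by surgery on some $\gamma_\mu$, with either framing. We call $K$ \emph{good} if $\Sigma$ bounds a solid torus in $X$ for every $K$-pair $(X,\Sigma)$.
\end{defn}

An isotopy of $\mu$ induces an isotopy of $\gamma_\mu$. Hence any one meridian, taken with both orientations and both framings, gives all $K$-pairs up to diffeomorphism. By allowing all four choices, we avoid having to track signs and framings.

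\begin{lem}\label{lem:pair}
The pair $(S^4,T_{K,i,1})$ is a $K$-pair.
\end{lem}

\begin{proof}
By construction, it is obtained from the mapping torus
\[
(S^3,K)\times I\,/\,(x,1)\sim(\rho_1(x),0)
\]
by surgery on the circle $\{\infty\}\times S^1$. The map $[x,t]\mapsto(\rho_t(x),e^{2\pi it})$ identifies this mapping torus with $(S^3,K)\times S^1$. It takes the circle to the graph of the meridian $\mu(e^{2\pi it}):=\rho_t(\infty)$. The opposite convention for the direction of twisting only reverses $\mu$.
\end{proof}

\begin{lem}\label{lem:base}
The unknot is good.
\end{lem}

\begin{proof}
Take $U=S^1\times\{0\}\subseteq S^3\subseteq\C^2$ and $\mu(z)=(0,z^{\pm1})$. Then
\[
\bigl\{\bigl((w,-rz^{\pm1}),z\bigr) : z\in S^1,\ r\ge0,\ |w|^2+r^2=1\bigr\}
\]
is a solid torus in $S^3\times S^1$ with boundary $U\times S^1$. It misses $\gamma_\mu$, so it survives the surgery.
\end{proof}

To \emph{fill} a boundary 3-torus along a primitive homology class is to attach $T^2\times D^2$ so that $\{\mathrm{pt}\}\times\partial D^2$ represents that class. The resulting manifold and the core $T^2\times\{0\}$ depend, as a pair, only on the class. This is the standard fact underlying logarithmic transformations \cite[Section~8.3]{GS}: diffeomorphisms of $T^3$ are isotopic to linear ones, and a linear one fixing the class of $\partial D^2$ extends over $T^2\times D^2$, preserving the core.

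\begin{lem}\label{lem:level}
Let $m\subseteq\partial E_K$ be an oriented meridian parallel to $\mu$. The two $K$-pairs defined by $\mu$ are obtained from $E_K\times S^1$ by surgery on $\mu\times\{1\}$, with its two framings, and filling along
\[
[m\times\{1\}]-[\{\mathrm{pt}\}\times S^1].
\]
The torus $\Sigma$ is the core of the filling.
\end{lem}

\begin{proof}
By definition, these pairs are obtained from $E_K\times S^1$ by surgery on $\gamma_\mu$ and filling along $[m\times\{1\}]$. As $\mu$ generates $H_1(E_K)\cong\Z$, there is a map $f\colon E_K\to S^1$ with $f\circ\mu=\Id$. The diffeomorphism $(x,z)\mapsto(x,z/f(x))$ of $E_K\times S^1$ takes $\gamma_\mu$ to $\mu\times\{1\}$, and takes $[m\times\{1\}]$ to the stated class.
\end{proof}

Note that this description does not involve a longitude of $K$.

\section{Every turned 1-twist-spun torus bounds a solid torus}\label{sec:proof}

We now prove the main theorem.

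\begin{restateBoyle}
Let $K$ be any knot in $S^3$. Then $T_{K,1,1}$ is smoothly unknotted, and hence topologically unknotted.
\end{restateBoyle}

A \emph{band} for a link $L$ is an embedded rectangle $b\subseteq S^3$ that meets $L$ exactly in two opposite sides. Replacing these sides with the other two gives a link $L_b$. We impose no condition on orientations. The strip $b\cap E_L$ has the form $\beta(I\times[-1/2,1/2])$ for a tube $\beta$ in $E_L$, so the moves (X) and (T) apply to bands. They do not change the number of components of $L_b$. Two knots differ by an \emph{elementary move} if they have the form $L_b$ and $L_{b'}$, where $b'$ is obtained from $b$ by (X) or (T). This relation is symmetric.

\begin{prop}\label{prop:move}
If $K$ and $K'$ differ by an elementary move, then every $K$-pair is diffeomorphic to a $K'$-pair. In particular, $K$ is good if and only if $K'$ is good.
\end{prop}

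\begin{proof}
Write $K=L_b$ and $K'=L_{b'}$. Let $\beta$ and $\beta'$ be the corresponding tubes in $E:=E_L$, and define $M$, $M'$, $c$, and $g$ as in Section~\ref{sec:tubes}. The knot $K$ lies in the interior of
\[
H:=\ol{S^3\sm M}=\ol{N(L)}\cup\im\beta,
\]
and similarly $K'\subseteq H':=\ol{S^3\sm M'}$. The identity on $\ol{N(L)}$ and $\beta'\circ\beta^{-1}$ on the tube define a diffeomorphism $h\colon(H,K)\to(H',K')$ extending $g$.

The disc $\beta(\{1/2\}\times D^2)$ has boundary $c$ and meets $K$ transversely in two points. Remove small discs around these points, and join the two new boundary circles by a thin annulus that follows one of the two arcs of $K$ between them. Taking $N(K)$ thinner still, we obtain a once-punctured torus or Klein bottle $G\subseteq H\sm N(K)$ with $\partial G=c$. The core $\mu$ of the annulus is a meridian of $K$.

Choose an orientation of $\mu$ and a framing of $\mu\times\{1\}$. Both the surgery and the filling of Lemma~\ref{lem:level} can be performed on $(H\sm N(K))\times S^1$. Call the result $Z$, and let $\Sigma\subseteq Z$ be the core of the filling. By that lemma, $((M\times S^1)\cup Z,\Sigma)$ is a $K$-pair, and every $K$-pair arises from one of our choices. Since $h$ takes meridians of $K$ to meridians of $K'$, transporting the construction by $h\times\Id$ shows that $((M'\times S^1)\cup_{g\times\Id}Z,\Sigma)$ is a $K'$-pair. By Lemma~\ref{lem:replace}, it remains to find a framed disc in $Z\sm\Sigma$ bounded by $c\times\{1\}$.

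The surface $G\times\{1\}$ has the nowhere zero normal field $\partial_\theta$. Choose a tubular neighbourhood $S^1\times D^3$ of $\mu\times\{1\}$, with $D^3\subseteq\C\times\R$, in which $G\times\{1\}$ is $S^1\times\{0\}\times[-1,1]$ and $\partial_\theta$ is the constant vector $(1,0)\in\C\times\R$. The surgery replaces this neighbourhood with $D^2\times S^2$, attached by
\[
\partial D^2\times S^2\to S^1\times\partial D^3,\qquad \bigl(w,(u,y)\bigr)\mapsto\bigl(w,(w^{-\varepsilon}u,y)\bigr),
\]
where $\varepsilon\in\{0,1\}$ records the framing. Both attaching maps fix the poles $p_\pm:=(0,\pm1)$ of each 2-sphere. Removing the neighbourhood from $G\times\{1\}$ leaves a pair of pants, and the discs $D^2\times\{p_\pm\}$ cap off two of its boundary circles. This gives an embedded disc $\delta\subseteq Z\sm\Sigma$ with boundary $c\times\{1\}$.

At the point $(w,p_\pm)$ on the boundary of either cap, $\partial_\theta$ is the vector $w^\varepsilon\in\C=T_{p_\pm}S^2$. Extend it over both caps by this formula. If $\varepsilon=0$, there are no zeros. If $\varepsilon=1$, there is one transverse zero on each cap. The sign of such a zero is the local intersection number of the surface with its push-off. It is therefore independent of the orientation of the surface, and changes with the orientation of the ambient manifold. The reflection $y\mapsto-y$ reverses the orientation of $D^2\times S^2$, exchanges the caps, and preserves the extended field. So the two zeros have opposite signs, whether or not $G$ is orientable.

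In both cases, the normal Euler number of $\delta$ relative to $\partial_\theta|_{\partial\delta}$ vanishes. Hence $\delta$ is framed.
\end{proof}

What remains is classical knot theory.

\begin{prop}\label{prop:unknot}
Every knot can be changed into the unknot by elementary moves and isotopies.
\end{prop}

\begin{proof}
An \emph{$n$-band presentation} of $K$ consists of an unknot $U$ and pairwise disjoint bands $b_1,\dots,b_n$ for $U$, such that surgery on $b_1,\dots,b_j$ gives a knot for every $j$, and gives $K$ for $j=n$.

Every knot has such a presentation. Indeed, at any crossing of a knot diagram, the smoothing that disagrees with the orientation yields another knot diagram. Smooth the crossings in this way, one at a time, until an unknot $U$ without crossings remains. Each crossing is restored by a small half-twisted band, and we number the bands in the reverse order of the smoothings.

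We induct on $n$, the case $n=0$ being trivial. Let $n\ge1$, take $U$ to be round, and ignore $b_2,\dots,b_n$ for the moment. The group $\pi_1(S^3\sm U)$ is generated by a meridian, and an end of $b_1$ can swivel around $U$. So the core of $b_1$ is homotopic to a chord of $U$, through arcs with fixed endpoints and with interiors in $S^3\sm U$. By general position, this homotopy is realised by ambient isotopies preserving $U$ and finitely many moves (X) on $b_1$. Now $b_1$ follows the chord with some number $k$ of half-twists, and $U_{b_1}$ is the $(2,k)$ torus link. It is a knot, so $k$ is odd. Move (T) changes $k$ by $\pm4$, so we can reach $k=\pm1$. Then $U_{b_1}$ is an unknot.

Now carry $b_2,\dots,b_n$ along with the ambient isotopies. We keep all the bands thin. Each move (X) or (T) then takes place in a small neighbourhood of an arc, so by general position we may assume that it misses $b_2,\dots,b_n$. It is therefore a move on $b_1$ regarded as a band for the link $L$ obtained from $U$ by surgery on $b_2,\dots,b_n$. In other words, it is an elementary move on the knot $L_{b_1}$. Moreover, it preserves the number of components of each partial surgery.

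After these moves, the unknot $U_{b_1}$ and the bands $b_2,\dots,b_n$ form an $(n-1)$-band presentation of the resulting knot. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Boyle}]
The unknot is good by Lemma~\ref{lem:base}, so every knot $K$ is good by Propositions~\ref{prop:move} and~\ref{prop:unknot}. By Lemma~\ref{lem:pair}, the torus $T_{K,1,1}$ bounds a solid torus in $S^4$.
\end{proof}

\section{The Cochran--Davis torus bounds a solid torus}\label{sec:CD}

We use the following features of the construction in~\cite{CD}, which is also described in \cite[Section~6]{JP}. It starts with a genus one Seifert surface $F'\subseteq S^3$ and a ribbon disc $\Delta\subseteq D^4$ for $\partial F'$, obtained by compressing $F'$ in $D^4$ along a non-separating curve $\alpha'$. A two-component unlink $\eta_1\sqcup\eta_2\subseteq S^3\sm F'$ bounds an annulus $A\subseteq D^4\sm\Delta$. Given a knot $J$, one replaces a neighbourhood of $A$ with $E_J\times I$. The longitude of $J$ is matched with the meridian of $A$, and the meridian of $J$ with the 0-framed longitude of $\eta_1$. The result $W$ is diffeomorphic to $D^4$. The images $F$ and $D$ of $F'$ and $\Delta$ are the Cochran--Davis Seifert surface and ribbon disc.

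\begin{restateCD}
The union of the Cochran--Davis Seifert surface and ribbon disc is a smoothly unknotted torus in $S^4$.
\end{restateCD}

\begin{proof}
Double $(D^4,A)$ to obtain a torus $T_A\subseteq S^4=D^4_+\cup D^4_-$. Let $Z:=S^4\sm N(T_A)$ and $\Sigma:=F'\cup\Delta\subseteq D^4_+$. The double of $W$ is $(E_J\times S^1)\cup Z$, so
\[
(S^4,F\cup D)\cong\bigl((E_J\times S^1)\cup Z,\ \Sigma\bigr).
\]

Write $E_J$ as the complement $M$ of a 0-framed tube $\beta$ in a 3-ball. Then $c$ is a meridian of $J$. We can unknot $\beta$ by moves (X). Each of these changes the framing by $\pm2$, which a move (T) corrects. So $\beta$ is related to an unknotted 0-framed tube $\beta'$. Its complement $M'$ is a solid torus, and $g$ takes the longitude of $J$ to the boundary of a meridian disc of $M'$.

In a collar of the equator in $D^4_-$, the torus $T_A$ is the product of $\eta_1\sqcup\eta_2$ with an interval. Choose a level 3-sphere of this collar that misses $\Sigma$. We may take $c\times\{1\}$ to be the 0-framed longitude of $\eta_1$ in this level, with $\partial_\theta$ transverse to the level. As $\eta_1\sqcup\eta_2$ is an unlink, this curve bounds a disc in $Z\sm\Sigma$ contained in the level. The collar direction shows that the disc is framed.

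By Lemma~\ref{lem:replace}, we may replace $E_J\times S^1$ with $M'\times S^1\cong T^2\times D^2$. This fills $\partial Z$ along the meridian of $T_A$, so $(S^4,F\cup D)\cong(S^4,F'\cup\Delta)$. Finally, $F'\cup\Delta$ bounds the trace of the compression along $\alpha'$. Read backwards, this trace is the ball $\Delta\times I$ with one orientable 1-handle attached, which is a solid torus.
\end{proof}

\end{document}
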